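# Instanton knot homology and the Alexander polynomial, without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer and Mrowka, and independently Lim, proved that the graded Euler characteristic of instanton knot homology is the Alexander polynomial, up to a conventional sign. We give a short proof that uses no excision, no sutured manifolds and no Morse–Bott calculation. Floer's exact triangle shows that the Euler characteristic depends linearly on the Alexander polynomial. We identify the linear map by testing it on closed 2-braids together with their axes, where there are at most four flat connections.

## 1. Introduction

Let $K\subset S^3$ be an oriented knot or link, with $r$ components and exterior $E(K)$. Take a genus-one surface $F$ with $r$ boundary circles. Glue $F\times S^1$ to $E(K)$, sending the circle fibers to meridians and $\partial F\times\{\mathrm{pt}\}$ to the boundary of a Seifert surface $\Sigma$. The resulting closed manifold $Z$ contains the closed surface $\bar\Sigma=\Sigma\cup F$. Choose a non-separating curve $\nu\subset F$, and a closed curve $\omega\subset Z$ meeting the torus $\nu\times S^1$ once.

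Adapting a construction of Floer [5], Kronheimer and Mrowka [8, 9] define $\mathit{KHI}(K)$ as the generalized $2$-eigenspace of $\mu(\mathrm{pt})$ in the instanton homology $I_*(Z)_\omega$. It is the sum of the generalized $2j$-eigenspaces $\mathit{KHI}(K,j)$ of $\mu(\bar\Sigma)$, each of which has a canonical mod 2 grading. We give a new proof of the following result of [9]. The case of knots was also proved by Lim [11], whose grading convention gives the opposite sign.

**Theorem 1.1.** *Let $\Delta_K(t)$ be the Alexander polynomial of $K$, in Conway's normalization. Then*
$$\sum_j\chi(\mathit{KHI}(K,j))\,t^j=-(t^{1/2}-t^{-1/2})^{r-1}\Delta_K(t).$$
*In particular, for a knot the left side is $-\Delta_K(t)$.*

The proofs in [9] and [11] derive Conway's skein relation from Floer's exact triangle. The relation has two cases, and in one of them the surface $F$ acquires an extra handle. Much of the work goes into removing that handle. One splits off the product of a circle and a genus-two surface by Floer's excision theorem, and determines the parity of the excision map. One then computes the Floer homology of this product, with its eigenspaces and gradings, from the Morse–Bott calculation of Braam and Donaldson [2]. Li and Ye [10] later treated all balanced sutured manifolds, using bypass triangles and a comparison with Heegaard Floer homology.

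Here we let the handles accumulate. The skein relation then has only one case, and it shows that the Euler characteristic for a knot is $-\Lambda(\Delta_K)$, where $\Lambda$ is a linear map on symmetric Laurent polynomials. A theorem of Muñoz implies that $\Lambda$ preserves leading terms, so
$$\Lambda(t^n+t^{-n})=t^n+t^{-n}+(\text{intermediate terms}).$$
We then realize this polynomial, up to sign, as the graded Euler characteristic of a vector space of dimension at most two. There is no room for intermediate terms, so $\Lambda$ is the identity.

This way of determining $\Lambda$ is the new step. Applying the exact triangle to a crossing circle is Floer's idea [5, 2], and we share it with [9, 11]. The description of the resulting 0-surgery is a form of the sewing-up of link exteriors studied by Hoste [7] and used by Fintushel and Stern [4]. The Floer homology of sewn-up two-component links, of which our test manifolds are examples, was studied by Harper and Saveliev [6].

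Section 2 recalls the two theorems that we quote, those of Muñoz and Floer. Both are also used in [9] and [11], although there the multiplicity statement, Theorem 2.1(b), is invoked only in genus two. Section 3 constructs $\Lambda$, and section 4 identifies it.

## 2. Background

### 2.1. Instanton Floer homology

Let $Y$ be a closed, connected, oriented 3-manifold, and let $\omega$ be a 1-cycle having odd intersection with some class in $H_2(Y)$. We write $I_*(Y)_\omega$ for the instanton homology, over $\mathbb C$, of a $U(2)$ bundle with $c_1$ dual to $\omega$, formed using the determinant-one gauge group [3, 8]. It has a relative $\mathbb Z/8$ grading. It carries commuting operators $\mu(\mathrm{pt})$ and $\mu(\sigma)$ of degrees $4$ and $-2$, the second linear in $\sigma\in H_2(Y)$. A connected cobordism induces a map that intertwines the operators of homologous classes at its two ends.

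There is also a canonical mod 2 grading, in which the map of a cobordism $W$ from $Y_-$ to $Y_+$ has the parity of
$$\iota(W)=\tfrac12\bigl(\chi(W)+\operatorname{sign}(W)+b_1(Y_+)-b_0(Y_+)-b_1(Y_-)+b_0(Y_-)\bigr).$$
We allow $Y_-=\emptyset$, with Floer group $\mathbb C$ in even degree. The Floer homology of $T^3$ is then odd, which is the normalization of [9]. Up to isomorphism, all this structure depends on $\omega$ only through its mod 2 homology class.

Let $I(Y,\omega,\sigma,j)$ be the simultaneous generalized eigenspace of $(\mu(\mathrm{pt}),\mu(\sigma))$ for the eigenvalues $(2,2j)$, and set
$$P(Y,\omega,\sigma)=\sum_{j\in\mathbb Z}\chi\bigl(I(Y,\omega,\sigma,j)\bigr)\,t^j .$$
Write $\|P\|$ for the sum of the absolute values of the coefficients.

The automorphism that multiplies by $e^{\pi i s/4}$ in degree $s$ anticommutes with $\mu(\mathrm{pt})$. Its square commutes with $\mu(\mathrm{pt})$ and anticommutes with $\mu(\sigma)$. These two facts give, respectively,
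$$\|P\|\le\tfrac12\dim I_*(Y)_\omega \qquad\text{and}\qquad P(t)=P(t^{-1}).\tag{1}$$

### 2.2. The top eigenspace

The next theorem is deduced from Muñoz's work [12] in [8, Corollary 7.2 and Proposition 7.4].

**Theorem 2.1.** *Let $R\subset Y$ be a closed, connected, oriented surface of genus $h\ge1$, with $R\cdot\omega$ odd.*

*(a) Every eigenvalue of $\mu(R)$ on $I_*(Y)_\omega$ has absolute value at most $2h-2$.*

*(b) If $Y=R\times S^1$ and $\omega=\{\mathrm{pt}\}\times S^1$, then $I(Y,\omega,R,h-1)$ has dimension one.*

**Corollary 2.2.** *In the situation of (b), the leading term of $P(Y,\omega,R)$ is $-t^{h-1}$.*

*Proof.* Only the sign is in question. The relative invariant $\phi$ of $R\times D^2$ is the unit for the pair-of-pants product on $I_*(R\times S^1)_\omega$, and the $\mu$-operators are module maps for this product. The projection $\pi$ onto the line in (b) is a polynomial in these operators. For $v\neq0$ in that line we therefore have $v=\pi(\phi\cdot v)=(\pi\phi)\cdot v$. So $\pi\phi$ is non-zero and spans the line. It is odd, because
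$$\iota(R\times D^2)=\tfrac12\bigl((2-2h)+0+(2h+1)-1\bigr)=1.\qquad\square$$

### 2.3. The exact triangle

Let $c\subset Y$ be a null-homologous knot with meridian $c'$, and let $Y_0$ and $Y_1$ be the results of $0$-surgery and $+1$-surgery on $c$. Let $\omega$ be a 1-cycle and $\sigma$ the class of a closed surface, both in the complement of $c$, with $\sigma\cdot\omega$ odd. Floer's theorem [5, 2], in the form given in [14, Theorem 2.1], provides an exact sequence
$$\cdots\to I_*(Y)_\omega\to I_*(Y_0)_{\omega+c'}\to I_*(Y_1)_\omega\to I_*(Y)_\omega\to\cdots\tag{2}$$
whose maps are induced by the 2-handle cobordisms.

**Lemma 2.3.** *In this situation,*
$$P(Y_1,\omega,\sigma)-P(Y,\omega,\sigma)=P(Y_0,\omega+c',\sigma)=P(Y_0,\omega,\sigma).$$

*Proof.* The maps in (2) commute with $\mu(\mathrm{pt})$ and $\mu(\sigma)$, so the sequence remains exact on each generalized eigenspace. Each cobordism has Euler number $1$. In the order shown, their signatures are $0,0,-1$, and they change $b_1$ by $1,-1,0$. Thus the first map is odd and the other two are even, which gives the first equality.

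Now replace $\omega$ by $\omega-c'$. The left side does not change, since $c'$ is null-homologous in $Y$ and in $Y_1$. This gives the second equality. $\square$

The second equality allows us to change the bundle. (For total Euler characteristics, compare Poudel [13].)

**Corollary 2.4.** *Suppose that $\sigma\cdot\omega$ is odd. Let $a\in H_1(Y)$ satisfy $\sigma\cdot a=0$, and $\tau\cdot a=1$ for some $\tau\in H_2(Y)$. Then $P(Y,\omega+a,\sigma)=P(Y,\omega,\sigma)$.*

*Proof.* Represent $a$ by a knot disjoint from $\omega$. By adding tubes, represent $\sigma$ by a surface missing the knot, and $\tau$ by a surface meeting it once. The second surface shows that the meridian of $a$ bounds in the complement of $a$.

Do any integer surgery on $a$, obtaining a manifold $Y'$ with core curve $c$. The meridian of $a$ is a longitude of $c$ which bounds in the complement. So $c$ is null-homologous and $Y=Y'_0$. The meridian of $c$ is a longitude of $a$, and Lemma 2.3 applies. $\square$

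## 3. The skein relation

### 3.1. Closures of any genus

**Definition 3.1.** A *closure* of an oriented link $K$ is a pair $(Z,\sigma)$ of the following kind. The closed manifold $Z=E(K)\cup N$ is oriented by $E(K)\subset S^3$. Here $N$ is an oriented circle bundle over a compact, connected, oriented surface $F$, and the fibers in $\partial N$ are glued to the oriented meridians of $K$. The class $\sigma\in H_2(Z)$ satisfies $\sigma\cdot m=1$, where $m$ is a fiber.

**Lemma 3.2.** *Up to orientation-preserving diffeomorphism, $(Z,[m],\sigma)$ depends only on $K$ and $k=b_1(F)$.*

*Proof.* Fix a map $E(K)\to S^1$ which induces the linking number with $K$ and is a diffeomorphism on each meridian circle of $\partial E(K)$. Since meridians generate $H_1(E(K))$, this extends to a map $\theta:Z\to S^1$ dual to $\sigma$.

The map $\theta$ has degree one on the fibers of $N$. The inclusion of $\mathrm{Diff}^+(S^1)$ in the space of degree-one maps is a homotopy equivalence, so after a homotopy rel $E(K)$ we may assume that $\theta$ is a diffeomorphism on every fiber. It then identifies $N$ with $F\times S^1$, and the gluing is specified by an identification of $\partial F$ with $K$. Finally, two connected oriented surfaces with the same oriented boundary and the same $b_1$ are diffeomorphic rel boundary. $\square$

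We may therefore define
$$P_k(K)=P(Z,m,\sigma),\qquad k=r-1,\ r+1,\ r+3,\ \dots$$
The bundle here differs from the one in the definition of $\mathit{KHI}$, and the next lemma compares them. (The device of adding a torus to $\sigma$ also occurs in [1, §4].)

**Lemma 3.3.** *Let $(Z,\sigma)$ be a closure of $K$ with $b_1(F)=k$. Let $T\subset N$ be the torus over a simple closed curve in $F$, and let $\omega$ be a 1-cycle with $T\cdot\omega=1$. Then $P(Z,\omega,\sigma)=P_k(K)$.*

*Proof.* By Theorem 2.1(a), $\mu(T)$ is nilpotent on $I_*(Z)_\omega$. Adding a multiple of $[T]$ to $\sigma$ therefore does not change $P(Z,\omega,\sigma)$. The pair also remains a closure, since $T\cdot m=0$. So we may assume that $\sigma\cdot\omega=1$. Corollary 2.4, with $a=\omega-m$ and $\tau=[T]$, now gives $P(Z,\omega,\sigma)=P(Z,m,\sigma)$. $\square$

Taking $F$ of genus one and $T=\nu\times S^1$, we obtain
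$$\sum_j\chi(\mathit{KHI}(K,j))\,t^j=P_{r+1}(K).\tag{3}$$

### 3.2. Changing a crossing

Let $K_+$, $K_-$ and $K_0$ be links whose diagrams differ in one place, where they have a positive crossing, a negative crossing and the oriented resolution.

**Lemma 3.4.** $P_k(K_+)-P_k(K_-)=P_{k+1}(K_0)$.

*Proof.* Let $(Z,\sigma)$ be a closure of $K_-$ with $b_1(F)=k$. Let $c$ be the crossing circle, which bounds a disk $D$ meeting the two strands with opposite signs. In $Z$, the two meridians in the boundary of $D\cap E(K_-)$ can be joined by the annulus lying over an arc in $F$. So $c$ is null-homologous in $Z$, and its Seifert framing is the one given by $D$. In particular, we can represent $\sigma$ by a surface missing $c$.

Surgery on $c$ with coefficient $+1$ changes the crossing, so $(Z_1,\sigma)$ is a closure of $K_+$ with the same $F$. By Lemma 2.3, it remains to show that $(Z_0,\sigma)$ is a closure of $K_0$ whose surface has first Betti number $k+1$.

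The $0$-surgery on $c\subset S^3$ is $S^1\times S^2$, in which $D$ closes up to a sphere meeting $K_-$ twice. If we cut along this sphere and cap off with two balls, each containing an unknotted arc, we obtain $(S^3,K_0)$. Let $A$ be the annulus in which the sphere meets the exterior of $K_-$ in $S^1\times S^2$. It follows that removing a neighborhood $A\times(-1,1)$ from this exterior leaves $E(K_0)$, with the annuli $A\times\{\pm1\}$ meridional in its boundary. Hence
$$Z_0=E(K_0)\cup N',\qquad N'=N\cup\bigl(A\times[-1,1]\bigr).$$
The piece $A\times[-1,1]$ is the product of a square and a circle, attached to $N$ along two annuli of fibers. The fiber orientations agree because the two strands cross $D$ with opposite signs. So $N'$ is an oriented circle bundle over the surface obtained by adding one band to $F$. This surface is connected and has first Betti number $k+1$. It is orientable because $N'$ is. We still have $\sigma\cdot m=1$, so $(Z_0,\sigma)$ is the required closure. $\square$

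### 3.3. The linear map $\Lambda$

Put $z=t^{1/2}-t^{-1/2}$ and write $\Delta_K=\sum_{i\ge0}a_i(K)z^i$. Conway's normalization means that $\Delta_U=1$ for the unknot $U$, and that $\Delta_{K_+}-\Delta_{K_-}=z\Delta_{K_0}$. Only terms with $i\equiv r-1\pmod 2$ occur.

The closure of $U$ with $k=2h$ is the product of a genus-$h$ surface and a circle. The symmetric integer Laurent polynomials in $t$ form the ring $\mathbb Z[z^2]$, and we define a $\mathbb Z$-linear map
$$\Lambda:\mathbb Z[z^2]\to\mathbb Z[z^2],\qquad \Lambda(z^{2h-2})=-P_{2h}(U)\quad(h\ge1).$$
By Corollary 2.2, *the polynomials $f$ and $\Lambda(f)$ always have the same leading term.*

**Proposition 3.5.** *Whenever $k\ge1$ and $P_k(K)$ is defined,*
$$P_k(K)=-\Lambda(z^{k-2}\Delta_K).$$

*Proof.* It suffices to prove the identity
$$P_k(K)=\sum_i a_i(K)\,P_{k+i}(U),$$
in which we also allow $k=0$. Both sides satisfy the relation of Lemma 3.4, and they agree for the unknot. Both vanish for an unlink of $r\ge2$ components, as one sees by applying the relation to a kink in the unlink of $r-1$ components.

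Any diagram can be turned into a diagram of an unlink by changing crossings, and the resolutions that arise have fewer crossings. The identity follows for all $k$ by induction on the number of crossings. $\square$

## 4. Identifying $\Lambda$

### 4.1. A closed 2-braid and its axis

Let $V\subset S^3$ be an unknotted solid torus, with core $x$ and boundary $T$. For $n\ge1$, let $L_n$ be the following two-component link. One component is the core of the complementary solid torus. The other lies on a concentric torus inside $V$, and runs twice along $V$ and $2n-1$ times around it. Orient the components so that their linking numbers with $x$ are $1$ and $2n-1$. We regard $T$ as one of the boundary tori of $E(L_n)$.

The concentric torus cuts $E(L_n)$ into a collar of $T$ and a solid torus with core $x$. The two pieces meet in an annulus, whose core is primitive in $\pi_1(T)$ and represents $x^2$ in the solid torus. By van Kampen's theorem,
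$$\pi_1(E(L_n))=\langle x,y\mid [x^2,y]\rangle,\qquad \pi_1(T)=\langle x^2,y\rangle.\tag{4}$$

**Lemma 4.1.** $\Delta_{L_n}=\pm z\,(t^n+t^{-n})$.

*Proof.* The linking homomorphism sends $x$ to $t^{2n}$ and $y$ to some $t^e$. It is onto, so $e$ is prime to $2n$. The Fox derivatives of the relator in (4) become
$$(1+t^{2n})(1-t^e)\qquad\text{and}\qquad(1+t^{2n})(t^{2n}-1).$$
Their greatest common divisor, $(1+t^{2n})(t-1)$, is the Alexander polynomial up to a unit. Symmetrizing gives the result. $\square$

**Lemma 4.2.** $\|P_1(L_n)\|\le2$.

*Proof.* When $k=1$ the surface $F$ is an annulus, so $Z$ is formed by gluing the two boundary tori of $E(L_n)$ to each other. Thus $\pi_1(Z)$ is obtained from (4) by adding a generator $s$ and two relations
$$s\,x^2s^{-1}=w_1(x,y),\qquad s\,y\,s^{-1}=w_2(x,y).\tag{5}$$
We will not need to know the words $w_1$ and $w_2$. Choose $\omega$ with $T\cdot\omega=1$. By Lemma 3.3 and (1), it is enough to show that $\dim I_*(Z)_\omega\le4$. We show that the Chern–Simons functional has at most four critical points, all non-degenerate.

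A critical point is a projectively flat connection with prescribed determinant. Divide its holonomy along each generator by a fixed square root of the determinant of that holonomy. This gives elements $\rho(x),\rho(y),\rho(s)$ of $SU(2)$, whose simultaneous conjugacy class determines the critical point. They satisfy the three relations up to signs, and the signs are the same for all critical points.

The adjoint bundle is non-trivial on $T$, so $\rho(x)^2$ and $\rho(y)$ anticommute. After conjugation, they are the quaternions $\mathbf i$ and $\mathbf j$. Then $\rho(x)=\pm e^{\pi\mathbf i/4}$. For each sign, (5) prescribes the conjugates of $\mathbf i$ and $\mathbf j$ by $\rho(s)$, and so determines $\rho(s)$ up to sign. There are therefore at most four critical points.

Non-degeneracy means that $H^1(\pi_1(Z);\mathfrak{su}(2))=0$, where the action is by $\operatorname{Ad}\rho$. Let $u$ be a cocycle. As a representation of $\pi_1(T)=\mathbb Z^2$, the space $\mathfrak{su}(2)$ is a sum of three non-trivial characters, so its $H^0$ and $H^1$ vanish. After subtracting a coboundary, we may thus assume that $u$ vanishes on $\pi_1(T)$. Then
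$$0=u(x^2)=(1+\operatorname{Ad}\rho(x))\,u(x).$$
Since $\operatorname{Ad}\rho(x)$ is a rotation through $\pi/2$, it follows that $u(x)=0$. Hence $u$ vanishes on all words in $x$ and $y$. The relations (5) now say that $u(s)$ is fixed by $s\,\pi_1(T)\,s^{-1}$, so $u(s)=0$ as well. $\square$

### 4.2. Proof of the main theorem

Let $n\ge1$. Proposition 3.5 and Lemma 4.1 give
$$\Lambda(t^n+t^{-n})=\pm P_1(L_n).$$
The left side is symmetric and has leading term $t^n$, so $t^n$ and $t^{-n}$ both occur in it with coefficient $1$. By Lemma 4.2 it has no other terms. Thus $\Lambda(t^n+t^{-n})=t^n+t^{-n}$.

We also have $\Lambda(1)=1$, because $\Lambda$ preserves leading terms. So $\Lambda$ fixes a basis of $\mathbb Z[z^2]$ and is the identity. For a link $K$ with $r$ components, (3) and Proposition 3.5 now give
$$\sum_j\chi(\mathit{KHI}(K,j))\,t^j=P_{r+1}(K)=-z^{r-1}\Delta_K(t).$$
This proves Theorem 1.1. $\square$

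*Remark.* The argument shows that the product of a circle and a surface of genus $h\geq 1$ has graded Euler characteristic $-(t-2+t^{-1})^{h-1}$. The case $h=2$, which [9] and [11] compute as an input to their proofs, is here a consequence.
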